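# One hyperbolic 3-manifold group in lattices of arbitrarily large systole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit closed hyperbolic 3-manifold whose fundamental group Π embeds Zariski densely in every lattice of SL(m,ℝ), m ≥ 6, that is commensurable with SL(m,ℤ) or with the integral special unitary group of a Hermitian form over a field. The lattice may be uniform or non-uniform. For m = 4 and 5, the same group embeds Zariski densely in sequences of commensurable lattices whose systole tends to infinity. This strengthens a theorem of Hillen for m = 8. We also prove versions for hyperbolic manifolds of higher dimension.

## 1. Introduction

The *systole* of a torsion-free lattice Λ < SL(m,ℝ) is the length of a shortest closed geodesic in Λ\SL(m,ℝ)/SO(m). Commensurability is understood up to conjugacy.

### Previous results

Belolipetsky [Be] showed that closed hyperbolic manifolds with systole tending to infinity cannot all contain a fixed surface group. Long and Reid [LR] showed that this fails in higher rank, for certain sequences of lattices in SL(3,ℝ). Luo and Yu [LY] recently found genus two surface subgroups in all uniform lattices of PSL(m,ℝ), m > 3.

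For 3-manifold groups, the best result I know is the following. Here $\mathcal O_d$ is the ring of integers of $\mathbb Q(\sqrt d)$, and d ≥ 2 is squarefree.

**Theorem (Hillen [Hi]).** *There are non-uniform lattices in SL(8,ℝ), commensurable with $SU(I_8;\mathcal O_d)$ and with systole tending to infinity, that all contain a fixed closed hyperbolic 3-manifold group.*

Her lattices are specially chosen, and her subgroups are not Zariski dense.

Zariski dense hyperbolic manifold groups in lattices are known without control of the systole. Ballas and Long [BL] construct them by bending. Audibert, Douba, Lee and Marquis [ADLM] construct them in SL(m,ℤ) for all m ≥ 4, passing to a finite cover that depends on m. Lee [Le] finds infinitely many Zariski dense embeddings of one closed hyperbolic 3-manifold group in SL(4,ℤ).

### New results

Let F ⊂ ℝ be a totally real number field. Call a quadratic extension E ⊂ ℝ of F *admissible* if every embedding E → ℂ that is not the identity on F is non-real. Let h be a nondegenerate Hermitian form on $E^m$, m ≥ 3, that is positive definite at the non-real embeddings. Then $SU(h;\mathcal O_E)$ is a lattice in SL(m,ℝ), and it is uniform exactly when F ≠ ℚ (see [Mo]). Call a lattice **standard** if it is commensurable with one of these or with SL(m,ℤ).

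Let W be the Coxeter group on $s_1,\dots,s_6$ with labels
$$m_{12}=m_{23}=3,\qquad m_{16}=4,\qquad m_{14}=m_{25}=m_{36}=\infty,$$
and all other labels 2. Replacing each ∞ by 2 gives the finite Coxeter group K of type $B_4\times A_1\times A_1$, of order 1536. Put
$$\Pi=\ker(W\to K).$$
We check in §3 that Π is the fundamental group of a closed orientable hyperbolic 3-manifold.

**Theorem A.** *For every m ≥ 6, every standard lattice in SL(m,ℝ) contains a Zariski dense subgroup isomorphic to Π.*

Say that a sequence of torsion-free, pairwise commensurable lattices $\Lambda_j$ has **logarithmic systole** if $\operatorname{covol}(\Lambda_j)\to\infty$ and $\operatorname{sys}(\Lambda_j)\ge c\log\operatorname{covol}(\Lambda_j)$ for some c > 0. Every standard commensurability class contains such a sequence (Lemma 1).

**Theorem B.** *Let Γ be $SU(\operatorname{diag}(1,1,1,-15);\mathcal O_d)<SL(4,\mathbb R)$ or $SU(I_5;\mathcal O_d)<SL(5,\mathbb R)$, for any squarefree d ≥ 2. There is a sequence of lattices commensurable with Γ, with logarithmic systole, each containing a Zariski dense subgroup isomorphic to Π.*

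Theorem A with m = 8 contains the statement of Hillen quoted above, with a different manifold. The two theorems improve it in four ways.

- For m ≥ 6 the conclusion holds for **every** lattice in the commensurability class.
- It holds for uniform lattices and for SL(m,ℤ) when m ≥ 6.
- The dimension 8 is replaced by every m ≥ 4, with one manifold for all m.
- The subgroups are Zariski dense. They have infinite index because Π does not have property (T), so they are thin.

The methods also apply to other manifolds.

**Theorem C.** *In each case below there is a hyperbolic n-manifold whose fundamental group embeds Zariski densely in every member of a sequence of lattices in SL(n+1,ℝ) with logarithmic systole.*

1. *n = 3 or 4, the manifold is closed, and the lattices are uniform.*
2. *3 ≤ n ≤ 8, the manifold has finite volume, and the lattices are commensurable with $SU(\operatorname{diag}(1,\dots,1,-1);\mathcal O_d)$, for any given d.*

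**Theorem D.** *Let N be any closed hyperbolic 3-manifold, or a closed arithmetic hyperbolic manifold of simplest type of any dimension. There are a finite cover N′ and an integer $m_0$ such that $\pi_1N'$ embeds in every standard lattice of SL(m,ℝ) for every $m\ge m_0$.*

I do not treat SL(4,ℤ) or SL(5,ℤ), and I make no claim for m = 3. Whether SL(3,ℤ) contains any finite-volume hyperbolic 3-manifold group is a question of Long and Reid, listed as open in [ADLM].

### Methods and credit

As in [LR] and [Hi], we look for faithful representations that agree, modulo a deep subgroup of the lattice, with a representation having finite image.

For Theorems A and D we start from a finite reflection group and move its mirrors one at a time by elements of the given lattice. The use of reflection representations to produce thin groups follows [ADLM] and [Do].

For Theorems B and C we bend, in the sense of Johnson and Millson [JM], along all walls of a right-angled tiling at once. At parameter −1 the manifold folds onto one tile and the representation becomes trivial. Bending by units comes from [BL], and bending along orthogonal hypersurfaces appears in [Bo]. The alternating exponents in §6 are familiar from the relation between right-angled Coxeter and Artin groups; compare [DJ].

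The proofs use neither computer calculation nor the congruence subgroup property.

## 2. Preliminaries

### Hermitian forms

To include SL(m,ℤ), we also allow F = ℚ and E = ℚ×ℚ, with conjugation exchanging the factors. Let ι: E → ℝ be the inclusion, or the first projection in this split case. In the split case ι identifies SU(h) with SL(m,ℚ).

Put $V=E^m\otimes_\iota\mathbb R=\mathbb R^m$ and $\Gamma=SU(h;\mathcal O_E)$. A *subspace* of $E^m$ means a free submodule Z, and $Z_{\mathbb R}$ is its real span in V. We use the same letter for a vector of $E^m$ and its image in V.

The form h is linear in its second variable. If h(v,v) ≠ 0, then
$$\alpha_v=2h(v,\cdot)/h(v,v)$$
defines an element of V\*, and the reflection $1-v\otimes\alpha_v$ belongs to U(h). We use three standard facts.

**(H1)** U(h) commensurates Γ.

**(H2)** Let Z be a nondegenerate plane in $E^m$, and let SU(Z) act trivially on $Z^\perp$. Then SU(Z) is dense in $SL(Z_{\mathbb R})\cong SL(2,\mathbb R)$. If Λ has finite index in Γ, then Λ∩SU(Z) is a lattice in $SL(Z_{\mathbb R})$, commensurated by SU(Z). These are real approximation and the Borel–Harish-Chandra theorem.

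**(H3)** Nondegenerate Hermitian forms that are positive definite at the non-real embeddings are classified by rank and by determinant modulo norms (Landherr [La]; this is trivial in the split case).

By (H3), every positive definite rational symmetric matrix G of size less than m is the Gram matrix of some vectors in $E^m$. Indeed, $h\cong G\oplus\operatorname{diag}(1,\dots,1,\det h/\det G)$.

### Systoles

Suppose E is a field and $\mathcal L\subset E^m$ is an $\mathcal O_E$-lattice. For a nonzero ideal $\mathfrak a$, put
$$\Gamma(\mathfrak a)=\{\gamma\in SU(h):(\gamma-1)\mathcal L\subset\mathfrak a\mathcal L\}.$$
The following estimate is of a well-known type.

**Lemma 1.** *If $N(\mathfrak a_j)\to\infty$, then after discarding finitely many terms the sequence $\Gamma(\mathfrak a_j)$ has logarithmic systole. The same holds for principal congruence subgroups of SL(m,ℤ).*

*Proof.* Let $\gamma\in\Gamma(\mathfrak a)$ be non-unipotent, with eigenvalues $\lambda_i$, and let $\mu=\max_i|\lambda_i|^{\pm1}$. For some k ≥ 1, the k-th elementary symmetric function of the $\lambda_i-1$ is a nonzero element $a\in\mathfrak a^k$.

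At the two real embeddings of E, the eigenvalues of γ are the $\lambda_i$ and the $\lambda_i^{-1}$ respectively. At the other embeddings they have modulus 1. So every conjugate of a has modulus at most $(2m\mu)^k$, and
$$N(\mathfrak a)\le(2m\mu)^{[E:\mathbb Q]}.$$
For large $N(\mathfrak a)$ this forces μ > 1, so $\Gamma(\mathfrak a)$ is torsion-free.

A closed geodesic comes from a non-unipotent γ, and its length is at least a fixed multiple of log μ. The index of $\Gamma(\mathfrak a)$ in $\Gamma(\mathcal O_E)$ is at most $N(\mathfrak a)^{m^2}$, and it tends to infinity because the systole does. For SL(m,ℤ), replace E by ℚ in this argument. ∎

### Reflection groups

Let (W′,S) be a Coxeter system of finite rank with length function ℓ. Suppose given vectors $v_s$ and linear forms $\alpha_s$ on a real vector space. Assume that the cone $\Delta=\{\alpha_s\le0\text{ for all }s\}$ has interior, and that the *Cartan matrix* $A_{st}=\alpha_s(v_t)$ satisfies $A_{ss}=2$ and, for s ≠ t:

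- $A_{st}\le0$, with equality exactly when $m_{st}=2$;
- $A_{st}A_{ts}=4\cos^2(\pi/m_{st})$ if $m_{st}<\infty$;
- $A_{st}A_{ts}\ge4$ if $m_{st}=\infty$.

**(V1)** (Tits, Vinberg [V2].) The formula $\rho(s)=1-v_s\otimes\alpha_s$ defines a faithful representation of W′. If ℓ(sw) > ℓ(w), then $\alpha_s\le0$ on ρ(w)Δ.

**(V2)** ([ADLM, Theorem 1.1 and §2].) Suppose also that W′ is irreducible and not virtually abelian, that the $v_s$ span the space, and that the $\alpha_s$ span its dual. If A is symmetrizable, the Zariski closure of ρ(W′) is the orthogonal group of the invariant form. Otherwise it is the group $SL^\pm$ of all matrices of determinant ±1.

In a symmetrizable matrix, the product of the entries around a cycle does not depend on the direction of the cycle.

## 3. The manifold

Consider the form $q_0=-15x_0^2+x_1^2+x_2^2+x_3^2$ and the vectors
$$\begin{aligned}
n_1&=(0;0,-1,1),& n_2&=(0;-1,1,0),& n_3&=(1;3,2,2),\\
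n_4&=(1;3,3,0),& n_5&=(1;5,0,0),& n_6&=(0;0,0,-1).
\end{aligned}$$
Their Gram matrix is
$$\begin{pmatrix}
2&-1&0&-3&0&-1\\
-1&2&-1&0&-5&0\\
0&-1&2&0&0&-2\\
-3&0&0&3&0&0\\
0&-5&0&0&10&0\\
-1&0&-2&0&0&1
\end{pmatrix}.$$
The inequalities $\langle x,n_i\rangle\le0$ define a Coxeter polyhedron $P_0\subset\mathbb H^3$ with reflection group W. The pairs of faces {1,4}, {2,5}, {3,6} are ultraparallel.

The eight triples containing one index from each pair have positive definite Gram matrices, since their diagrams are subdiagrams of that of K. Thus every edge has two finite vertices, and $P_0$ is a compact combinatorial cube (see [V3]). The six reflections preserve $\mathbb Z^4$, because $q_0(n_i)$ divides $2\langle n_i,x\rangle$ for all $x\in\mathbb Z^4$.

Every finite subgroup of W is conjugate into a vertex group, and the vertex groups inject into K. So Π is torsion-free. The orientation character factors through K. Hence $\mathbb H^3/\Pi$ is a closed orientable hyperbolic manifold.

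We need a second description of Π. A *colouring* c of a right-angled Coxeter group R assigns one of k colours to each generator, so that distinct commuting generators have different colours. Let $\Pi_c$ be the kernel of the map $R\to(\mathbb Z/2)^k$ that sends each generator to the basis vector of its colour.

**Lemma 2.** *There is a compact right-angled polyhedron P, with reflection group R < W and a colouring c, such that $\Pi=\Pi_c$. The outward normals of P are the images of $n_4,n_5,n_6$ under $\Sigma=\langle s_1,s_2,s_3\rangle\cong S_4$.*

*Proof.* All labels between {1,2,3} and {4,5,6} are even or infinite. So killing $s_4,s_5,s_6$ defines a retraction W → Σ. Its kernel R is generated by reflections and has index 24.

Since R∩Σ = 1, no mirror of R passes through the vertex fixed by Σ. The chamber P of R containing $P_0$ is therefore the union $\Sigma P_0$ of the 24 cubes at that vertex. Its boundary consists of the Σ-translates of the faces 4, 5, 6.

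Along an edge of a cube lying in ∂P, the interior angle of P is $\pi/m_{ij}$ with i,j ≥ 4, or $2\pi/m_{ij}$ with i ≤ 3 < j. All these angles are π/2 or π. So P is right-angled.

Now $K=((\mathbb Z/2)^4\rtimes S_4)\times(\mathbb Z/2)^2$, and the retraction factors through K. Hence Π < R. Each generator of R maps to one of the six basis vectors of $(\mathbb Z/2)^4\times(\mathbb Z/2)^2$, which we take as its colour. Distinct commuting generators have different colours because Π is torsion-free. ∎

## 4. Moving mirrors inside a lattice

**Lemma 3.** *Let Λ have finite index in Γ, let Z be a nondegenerate plane, and let $T\in\operatorname{End}(Z_{\mathbb R})$ have rank one. There are $g_n\in\Lambda\cap SU(Z)$ and positive numbers $c_n\to0$ such that $c_ng_n\to T$ on $Z_{\mathbb R}$.*

*Proof.* Let X be the closure of $\mathbb R_{>0}\cdot(\Lambda\cap SU(Z))$ in $\operatorname{End}(Z_{\mathbb R})$. It is closed under multiplication.

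By (H2), Λ∩SU(Z) contains an element g with eigenvalues λ > 1 > λ⁻¹. The limit p of $\lambda^{-n}g^n$ is a rank one idempotent. For a ∈ SU(Z), some positive power of $aga^{-1}$ lies in Λ, so $apa^{-1}\in X$. Since SU(Z) is dense, X contains every rank one idempotent.

Write T = x⊗ξ. Choose a linear form η, not proportional to ξ, with η(x) = 1. Then choose y with η(y) = ξ(y) = 1. We get T = (x⊗η)(y⊗ξ), a product of rank one idempotents, so T ∈ X. Finally, if $c_ng_n\to T$ then $c_n^2\to\det T=0$. ∎

Let (W′,S) be a Coxeter system with |S| ≤ m and labels in {2,3,4,∞}. Let K′ be the quotient obtained by replacing each ∞ by 2. Assume that K′ is finite and that its diagram has an isolated vertex $s_*$.

The group K′ is a Weyl group. By (H3) there are vectors $v_s^0\in E^m$, for $s\ne s_*$, whose Gram matrix is that of the corresponding simple roots. Choose $v^0_{s_*}$ orthogonal to them and of nonzero norm.

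The reflections in the $v_s^0$ define a representation $\rho_0:W'\to U(h)$ that factors through K′. Let $Z_0$ be the span of the $v_s^0$. It is nondegenerate. By (H1), every finite-index subgroup of Γ contains one that is normalized by the finite group $\rho_0(W')$.

**Proposition 4.** *Let Λ be a finite-index subgroup of Γ normalized by $\rho_0(W')$, and let C ≥ 2. There is a basis $(v_s)$ of $Z_0$ with the following properties, where $\alpha_s=\alpha_{v_s}$ and $A_{st}=\alpha_s(v_t)\in\mathbb R$.*

1. *$v_s\in\Lambda v_s^0$ for all s, and $v_{s_*}=v^0_{s_*}$.*
2. *$h(v_s,v_t)=h(v_s^0,v_t^0)$ whenever $m_{st}<\infty$.*
3. *All principal minors of A are nonzero.*
4. *If $m_{st}=\infty$, then $A_{st},A_{ts}<-C$, and one of the ratios $(A_{st}/A_{ts})^{\pm1}$ exceeds C.*

*The reflections in the $v_s$ define a faithful representation ρ of W′ with $\rho(w)\in\Lambda\rho_0(w)$ for all w. In particular, ρ embeds ker(W′ → K′) in Λ.*

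*Proof.* The initial basis satisfies (1)–(3). We arrange (4) for one pair {s,t} at a time, preserving (1)–(3) and changing no entry of A other than $A_{st}$ and $A_{ts}$. Name the pair so that $s\ne s_*$.

Let Z be the orthogonal complement in $Z_0$ of the vectors $v_j$, j ≠ s,t. By (3) it is a nondegenerate plane. Let x and y be the orthogonal projections of $v_s$ and $v_t$ to Z. Their norms are ratios of principal Gram minors, so they are nonzero. Hence $\alpha_s(x)\ne0$ and $\alpha_t(y)\ne0$.

Replace $v_s$ by $gv_s$, where g ∈ Λ∩SU(Z). This preserves (1) and (2), since g fixes every $v_j$ with j ≠ s,t. The two entries that change become
$$A_{ts}=\text{const}+\alpha_t(gx),\qquad A_{st}=\text{const}+\alpha_s(g^{-1}y).$$

Fix an area form ω on $Z_{\mathbb R}$ and write $\alpha_s|_{Z_{\mathbb R}}=\omega(x',\cdot)$. Then x, x′ is a basis of $Z_{\mathbb R}$, and
$$\alpha_s(g^{-1}y)=\omega(gx',y).$$
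Choose $z\in Z_{\mathbb R}$ with $\alpha_t(z)\ne0$ and ω(z,y) ≠ 0. There is an endomorphism T with image ℝz such that
$$\alpha_t(Tx)=-1,\qquad\omega(Tx',y)=-2C.$$
Take $g=g_n$ from Lemma 3. Then $c_nA_{ts}\to-1$ and $c_nA_{st}\to-2C$, so (4) holds for this pair when n is large.

A principal minor that does not involve both s and t is unchanged. One that involves both equals $-\mu A_{st}A_{ts}+O(c_n^{-1})$, where μ ≠ 0 is the same minor with s and t omitted. The first term has order $c_n^{-2}$. So (3) holds for large n, and in particular the vectors are still a basis.

When all pairs have been treated, (V1) applies, since the $\alpha_s$ are linearly independent. Thus ρ is faithful. By (1), ρ(s) is a Λ-conjugate of $\rho_0(s)$. As $\rho_0(W')$ normalizes Λ, it follows that $\rho(w)\in\Lambda\rho_0(w)$ for all w. ∎

**Proof of Theorem D.** A finite-index subgroup of $\pi_1N$ embeds in a right-angled Coxeter group R of some finite rank k. This is due to Agol [Ag] for 3-manifolds and to Bergeron, Haglund and Wise [BHW] in the arithmetic case, both using [HW]. Let $\pi_1N'$ be the intersection of this subgroup with $[R,R]=\ker(R\to(\mathbb Z/2)^k)$. Apply Proposition 4 to R, with $m_0=\max(k,3)$. ∎

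## 5. Proof of Theorem A

Proposition 4 applies to W with $s_*=s_4$, and already embeds Π in every standard lattice when m ≥ 6. To make the image Zariski dense, we bend it along one surface. The bending element is chosen first, and the constant C afterwards.

We may assume that the given lattice Λ has finite index in Γ and is normalized by $\rho_0(W)$. Put
$$V_0=(Z_0)_{\mathbb R},\qquad V'=(Z_0^\perp)_{\mathbb R},\qquad U=\mathbb Rv_4\oplus V',\qquad Y=V_0\cap\ker\alpha_4.$$
These spaces do not depend on C, because $v_4=v_4^0$. We have V = U⊕Y, and we let GL(U) act trivially on Y. The reflection $r=\rho_0(s_4)$ lies in GL(U).

### Step 1. The bending element

Let k = m−6. Put $e_0=v_4$ and choose an orthogonal basis $e_1,\dots,e_k$ of $Z_0^\perp$. Let $\varepsilon_0,\dots,\varepsilon_k$ be the dual basis of U\*, so that $\varepsilon_0=\alpha_4/2$.

By Lemma 3 there are elements $g_i\in\Lambda\cap SU(\langle e_{i-1},e_i\rangle)$ whose four matrix entries in the basis $e_{i-1},e_i$ are positive. Put $g=g_1\cdots g_k$, with g = 1 if m = 6. Then
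$$\varepsilon_0(ge_0)>0,\qquad\varepsilon_0(g^{-1}e_0)>0,\tag{5.1}$$
since for k ≥ 1 these numbers are the diagonal entries of $g_1$.

For j < k, the vector $ge_j$ lies in $\langle e_0,\dots,e_{j+1}\rangle$ and has nonzero $e_{j+1}$-coefficient. The same holds for $\varepsilon_j\circ g^{-1}$ in the dual basis. Therefore
$$\text{the vectors }g^jv_4\text{ span }U,\quad\text{and the forms }\alpha_4\circ g^{-j}\text{ span }U^*.\tag{5.2}$$

Let $\mathcal J=\{r,\ gr,\ rg^{-1}\}$. For $J\in\mathcal J$, p ∈ ℝ and z ∈ V′, write
$$J(pv_4+z)=(-a_Jp+b_J(z))\,v_4+(p\,c_J+D_Jz),$$
where the last bracket lies in V′. By (5.1), $a_J>0$.

Fix a norm on V′ and a number B ≥ 1 that bounds all of $a_J^{-1},\|b_J\|,\|c_J\|,\|D_J\|$. Put κ = 4B², and choose C ≥ 2 with
$$C^2/2-2\ge2B\kappa.\tag{5.3}$$
Let $v_i$, $\alpha_i$ and ρ be given by Proposition 4 for this C. Then ρ(W) acts trivially on V′, and $\rho(s_4)=r$.

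### Step 2. The bent representation

Put
$$W_1=\langle s_j:j\ne4\rangle,\qquad L=\langle s_2,s_3,s_5,s_6\rangle.$$
For j = 2,3,5,6 we have $v_j\in Y$ and $\alpha_j|_U=0$. So ρ(L) commutes with GL(U).

A bar denotes the image in K. The element $\bar s_4$ is central and does not lie in $\bar L$. For σ ∈ K put
$$J_\sigma=\begin{cases}gr&\sigma\in\bar L,\\ rg^{-1}&\sigma\in\bar s_4\bar L,\\ r&\text{otherwise.}\end{cases}$$
Then $J_{\sigma\bar s_4}=J_\sigma^{-1}$, and $J_{\sigma\bar l}=J_\sigma$ for l ∈ L. Hence the formulas
$$(\sigma,x)\cdot s_j=(\sigma\bar s_j,\ x\rho(s_j))\quad(j\ne4),\qquad(\sigma,x)\cdot s_4=(\sigma\bar s_4,\ xJ_\sigma)$$
respect the Coxeter relations. They define a right action of W on K×GL(V) that commutes with left multiplication by GL(V).

The rule $(1,1)\cdot w=(1,\psi(w))$ therefore defines a homomorphism ψ: Π → GL(V). Each $J_\sigma$ lies in $\Lambda\rho_0(s_4)$ and each $\rho(s_j)$ lies in $\Lambda\rho_0(s_j)$. So ψ(Π) ⊂ Λ.

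### Step 3. ψ is injective

We first show that
$$\alpha_4(\rho(\gamma)v_4)=2\ \ (\gamma\in L),\qquad\alpha_4(\rho(\gamma)v_4)\le2-C^2\ \ (\gamma\in W_1\setminus L).\tag{5.4}$$
The first statement holds because ρ(L) fixes $v_4$.

For the second, note that $\alpha_j(v_4)\le0$ for all j ≠ 4. Apply the letters of a reduced word for γ to $v_4$ one after another. By (V1) for $W_1$, each letter $s_j$ adds a nonnegative multiple of $v_j$. The first $s_1$ to be applied adds $-A_{14}v_1$. So the $v_1$-coefficient of $\rho(\gamma)v_4$ exceeds C. Since $\alpha_4(v_1)<-C$ and $\alpha_4$ vanishes on $v_2,v_3,v_5,v_6$, we obtain (5.4).

Let θ be the linear form with $\theta(v_4)=1$ that vanishes on V′ and on the other $v_j$. It is $\rho(W_1)$-invariant. Let $\mathcal C$ be the set of nonnegative linear combinations of the vectors in $\rho(W_1)v_4$. On $\mathcal C$ we have θ ≥ 0 and, by (5.4), $\alpha_4\le2\theta$.

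Call x ∈ V *good* if it can be written as
$$x=\delta v_4+y+z,\qquad\delta>0,\quad y\in\mathcal C,\quad\theta(y)\le\delta,\quad z\in V',\quad\|z\|\le\kappa\delta.$$
Good vectors have θ > 0. For $J\in\mathcal J$, the vector $J(-v_4)=a_Jv_4-c_J$ is good.

**Claim.** *If x is good, $\gamma\in W_1\setminus L$ and $J\in\mathcal J$, then Jρ(γ)x is good.*

We have ρ(γ)x = y′+z, where $y'=\delta\rho(\gamma)v_4+\rho(\gamma)y$ lies in $\mathcal C$ and θ(y′) ≤ 2δ. Put $p=-\alpha_4(y')/2$. By (5.4) and (5.3),
$$p\ge(C^2/2-2)\delta\ge2B\kappa\delta.$$
The U-component of y′+z is $-pv_4+z$. Hence $J\rho(\gamma)x=\delta'v_4+y'+z'$, where
$$\delta'=(1+a_J)p+b_J(z),\qquad z'=-p\,c_J+D_Jz.$$
Since $B\|z\|\le p/2$, we get
$$\delta'\ge p/2\ge2\delta\ge\theta(y'),\qquad\|z'\|\le2Bp\le4B\delta'\le\kappa\delta'.$$
This proves the claim.

Now let 1 ≠ w ∈ Π. If $w\in W_1$, then ψ(w) = ρ(w) ≠ 1. Otherwise write
$$w=\gamma_ns_4\gamma_{n-1}\cdots\gamma_1s_4\gamma_0,\qquad\gamma_i\in W_1,$$
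with n ≥ 1 minimal. Since $s_4$ commutes with L, none of $\gamma_1,\dots,\gamma_{n-1}$ lies in L. By definition,
$$\psi(w)=\rho(\gamma_n)J^{(n)}\rho(\gamma_{n-1})\cdots\rho(\gamma_1)J^{(1)}\rho(\gamma_0),\qquad J^{(i)}\in\mathcal J.$$
The vector $x=-\rho(\gamma_0)^{-1}v_4$ has θ(x) = −1. By the claim, $\rho(\gamma_n)^{-1}\psi(w)x$ is good, so θ(ψ(w)x) > 0. Thus ψ(w) ≠ 1.

### Step 4. ψ(Π) is Zariski dense

Let $V_1$ be the real span of the $v_j$ with j ≠ 4. Let $G_1=SL(V_1)$, acting trivially on the complement $\bigcap_{j\ne4}\ker\alpha_j$. Let $G_0=SL(V_0)$, acting trivially on V′.

The groups $W_1$ and W are irreducible and not virtually abelian, and their Cartan matrices are nonsingular. Both diagrams contain the cycle 1,2,3,6. The two products around this cycle can agree only if $A_{36}/A_{63}=2^{\pm1}$, which Proposition 4(4) excludes. By (V2), the Zariski closures of $\rho(W_1)$ and ρ(W) are $SL^\pm(V_1)$ and $SL^\pm(V_0)$.

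Let H be the Zariski closure of ψ(Π). Since ψ = ρ on $\Pi\cap W_1$, we have $G_1\subset H$.

Put $\gamma=s_1s_2$. Then $\rho(\gamma)\in G_1$ and $\bar\gamma\notin\bar L\cup\bar s_4\bar L$. For $w\in\Pi\cap W_1$,
$$\psi(\gamma s_4ws_4\gamma^{-1})=\rho(\gamma)\,r\rho(w)r\,\rho(\gamma)^{-1}.$$
Hence $rG_1r\subset H$.

The algebraic subgroup of $G_0$ generated by $G_1$ and $rG_1r$ is normalized by r and by $G_1$. It is also normalized by $\rho(s_2)$, which commutes with r. Since $\rho(s_j)\in\rho(s_2)G_1$ for j ≠ 4, it is normalized by ρ(W), and hence by $G_0$. So it equals $G_0$, and $G_0\subset H$.

The element $w=s_4\gamma s_4\gamma^{-1}$ lies in Π, and ψ(w) = gρ(w) with $\rho(w)\in G_0$. Thus g ∈ H.

The Lie algebra of $G_0$ contains $v_4\otimes\beta$ for every form β vanishing on U, and $y\otimes\alpha_4$ for every y ∈ Y. Conjugate these by powers of g. By (5.2), the Lie algebra of H contains Hom(Y,U) and Hom(U,Y). These generate $\mathfrak{sl}(V)$, so H = SL(V). This proves Theorem A. ∎

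## 6. Bending along all walls

Let E be an admissible quadratic field extension of F. Let q be a quadratic form on $F^m$ that is positive definite at the non-identity embeddings of F. Assume that its real signature is (m−1,1) with m ≥ 4, or (3,2). Let h be its Hermitian extension to $E^m$.

Let $(v_s)_{s\in S}$ be a finite family in $F^m$ with $q(v_s)>0$, and let $r_s$ be the reflection in $v_s$. Let R be the right-angled Coxeter group on S in which distinct generators commute exactly when their vectors are orthogonal. Let c be a colouring of R.

**Proposition 5.** *Assume the following.*

*(a) If s and s′ do not commute, then $\langle v_s,v_{s'}\rangle\le-\sqrt{q(v_s)q(v_{s'})}$. Some real linear form is positive on all the $v_s$.*

*(b) The $r_s$ preserve an $\mathcal O_F$-lattice in $F^m$, and generate a group whose Zariski closure contains SO(q)°.*

*(c) There are x,y,z ∈ S of three different colours such that x and y commute and z commutes with neither.*

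*Then there is a sequence of lattices commensurable with $SU(h;\mathcal O_E)$, with logarithmic systole, each containing a Zariski dense copy of $\Pi_c$.*

*Proof.* Let $\pi_s=(1-r_s)/2$ be the orthogonal projection to $\mathbb Rv_s$, and put
$$D_s(\lambda)=1-(1+\lambda)\pi_s.$$
This map multiplies $v_s$ by −λ and fixes $v_s^\perp$. Thus $D_s(1)=r_s$, $D_s(-1)=1$ and $D_s(\lambda)^{-1}=D_s(\lambda^{-1})$. If s and s′ commute, so do $D_s(\lambda)$ and $D_{s'}(\lambda')$.

For a word $w=a_1\cdots a_l$ in S, define
$$\rho_t(w)=D_{a_1}(t^{\epsilon_1})\cdots D_{a_l}(t^{\epsilon_l}),\qquad\epsilon_i=(-1)^{\#\{j<i\,:\,c(a_j)=c(a_i)\}}.$$
The product is unchanged by inserting ss or by exchanging consecutive commuting letters. So it depends only on w ∈ R.

In a word representing an element of $\Pi_c$, each colour occurs an even number of times. It follows that $\rho_t:\Pi_c\to SL(m,\mathbb R)$ is a homomorphism for every real t ≠ 0. Its matrix entries are Laurent polynomials in t.

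In Steps 1 and 2 we work over ℝ and scale the $v_s$ to unit length.

**Step 1. $\rho_t$ is injective for t > 0.** We adapt Tits's proof of the positivity of roots. Let $\mathcal P$ be the set of nontrivial nonnegative combinations of the $v_s$. By (a), $\mathcal P\cap-\mathcal P=\emptyset$.

A *weighted product* for w ∈ R is a matrix $D_{a_1}(\lambda_1)\cdots D_{a_l}(\lambda_l)$, where $a_1\cdots a_l$ is a reduced word for w and all $\lambda_i>0$. Any two reduced words for w differ by commutations, so they give the same set of weighted products.

We claim that if ℓ(ws) > ℓ(w) and M is a weighted product for w, then $Mv_s\in\mathcal P$. We use induction on ℓ(w), the case w = 1 being clear.

Choose s′ with ℓ(ws′) < ℓ(w). Write w = w′u, where w′ is the shortest element of w⟨s,s′⟩. Then ℓ(w) = ℓ(w′)+ℓ(u), u ≠ 1 and ℓ(us) > ℓ(u). Also, both w′s and w′s′ are longer than w′.

Factor M = M′M″ accordingly. By induction $M'v_s$ and $M'v_{s'}$ lie in $\mathcal P$. So it suffices to show that $M''v_s$ is a nonnegative combination of $v_s$ and $v_{s'}$.

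If s and s′ commute, then u = s′ and $M''v_s=v_s$. Otherwise u is an alternating word ending in s′. Put $b=-\langle v_s,v_{s'}\rangle\ge1$. If p > p′ ≥ 0, applying $D_{s'}(\lambda)$ to $pv_s+p'v_{s'}$ replaces p′ by
$$(1+\lambda)bp-\lambda p'>p.$$
The same holds with s and s′ exchanged. Starting from (p,p′) = (1,0), the coefficients therefore stay nonnegative. This proves the claim.

If $1\ne w\in\Pi_c$, write w = w′s with ℓ(w′) < ℓ(w). The claim gives $\rho_t(w)v_s\in-\mathcal P$, so $\rho_t(w)\ne1$.

**Step 2. $\rho_t(\Pi_c)$ is Zariski dense for all but finitely many t > 0.** Take x,y,z as in (c), and write $X=D_x(t)$, $Y=D_y(t)$, $Z=D_z(t)$. The element γ = xyzxzxyzxz lies in $\Pi_c$, and
$$\rho_t(\gamma)=(XY)\,Z\,X^{-1}Z^{-1}\,(XY^{-1})\,Z\,X^{-1}Z^{-1}.$$
Since $\pi_x\pi_y=0$, each of these eight factors is a linear combination of 1, t and t⁻¹ with matrix coefficients. Four of them involve t, and five involve t⁻¹.

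Put $f(t)=\operatorname{tr}\rho_t(\gamma)$, $\xi=\langle v_x,v_z\rangle$ and $\eta=\langle v_y,v_z\rangle$. Then f has no $t^5$ term. Its $t^{-5}$ coefficient is
$$\begin{aligned}
&-\operatorname{tr}\big[(1-\pi_x-\pi_y)(1-\pi_z)\,\pi_x\pi_z\pi_y\,(1-\pi_z)\,\pi_x\pi_z\big]\\
&\qquad=-\big[\xi(\xi^2+\eta^2-1)\big]\cdot\xi\eta\cdot(-\xi\eta)\cdot\xi\\
&\qquad=\xi^4\eta^2(\xi^2+\eta^2-1)>0.
\end{aligned}$$
The maps $D_s(\lambda)$ are self-adjoint for q, so $\operatorname{tr}\rho_t(\gamma^{-1})=f(t^{-1})$. Hence
$$\operatorname{tr}\rho_t(\gamma)\ne\operatorname{tr}\rho_t(\gamma^{-1})\quad\text{for all but finitely many }t.\tag{6.1}$$

Suppose that $t_i\to1$, $t_i\ne1$, and that no $\rho_{t_i}(\Pi_c)$ is Zariski dense. The Lie algebras $\mathfrak h_i$ of the real Zariski closures are proper. They are nonzero by Step 1. After passing to a subsequence, they converge in a Grassmannian to a proper nonzero subalgebra. The limit is invariant under $\rho_1(\Pi_c)$, and hence under SO(q)° by (b).

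As a real SO(q)°-module, $\mathfrak{sl}(m,\mathbb R)$ is the sum of two non-isomorphic irreducibles: $\mathfrak{so}(q)$ and the traceless self-adjoint maps. The second is not a subalgebra. So the limit is $\mathfrak{so}(q)$.

A subalgebra sufficiently close to a semisimple subalgebra is conjugate to it (Richardson [Ri]). For large i, the group $\rho_{t_i}(\Pi_c)$ therefore normalizes a conjugate of $\mathfrak{so}(q)$, and so preserves up to scalars a form with the signature of q. The scalars are ±1 because the determinants are 1, and −1 is excluded by the signature. So each element has the same trace as its inverse, contradicting (6.1).

Thus some $\rho_t(\Pi_c)$ is Zariski dense. For that t, the operators $\operatorname{Ad}\rho_t(w)$ span $\operatorname{End}(\mathfrak{sl}(m,\mathbb R))$, by Burnside's theorem. This spanning condition is Zariski open in t, so it fails for only finitely many t. When it holds and t > 0, the Lie algebra of the Zariski closure is a nonzero invariant subspace, and hence is all of $\mathfrak{sl}(m,\mathbb R)$.

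**Step 3. Choosing t.** By Dirichlet's theorem, the unit rank of E exceeds that of F by one. So there is a unit u > 1 of $\mathcal O_E$ with $u\bar u=1$. Replacing u by a power, assume u ≡ 1 mod 2.

For $t=u^k$, let $\mathfrak a_k$ be the ideal generated by the algebraic integer (1+t)/2. Let $\mathcal L$ be the $\mathcal O_E$-span of the lattice in (b). The maps $D_s(t^{\pm1})$ are h-unitary, because $t\bar t=1$. Moreover,
$$D_s(t)=1+\frac{1+t}{2}(r_s-1),\qquad D_s(t^{-1})=1+t^{-1}\frac{1+t}{2}(r_s-1).$$
So they preserve $\mathcal L$ and act trivially on $\mathcal L/\mathfrak a_k\mathcal L$. Hence
$$\rho_{u^k}(\Pi_c)\subset\Gamma(\mathfrak a_k).$$

The non-real conjugates of u have modulus 1. Choose $k_j\to\infty$ so that their $k_j$-th powers all tend to 1. The two real conjugates of (1+t)/2 are at least t/2 and 1/2, so $N(\mathfrak a_{k_j})\to\infty$. Lemma 1 and Steps 1 and 2 finish the proof. ∎

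**Proof of Theorem B.** Take F = ℚ and $E=\mathbb Q(\sqrt d)$, and use the polyhedron P and the colouring of Lemma 2.

For m = 4, take $q=q_0$ and let the $v_s$ be the outward normals of P. Condition (a) holds because the hyperplanes of non-adjacent faces of a right-angled polyhedron are disjoint; an interior point supplies the linear form. Condition (b) follows from §3 and the Borel density theorem.

For (c), take the normals
$$n_4,\qquad n_5,\qquad s_2s_1n_6=(0;-1,0,0).$$
Their colours lie in three different factors of K. The first two are orthogonal, and their products with the third are −3 and −5. Proposition 5 gives the case m = 4.

For m = 5, take $q=q_0-3x_4^2$ on $\mathbb Z^5$, and let e be the new basis vector. Replace the single normal $n_6$ by $2n_6+e$, and keep all the others.

The new vector has norm 4−3 = 1, so its reflection is integral. Its products with the other normals are twice those of $n_6$. Thus the Coxeter group is unchanged, and (a) and (c) still hold.

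The unchanged normals span $\mathbb R^4$, since they include the three displayed above and $s_3n_6=(2;6,4,3)$. So the new family spans $\mathbb R^5$. By (V2) the Zariski closure is O(q), which has signature (3,2). This gives (b).

Finally, det q = 45, so $h\cong45\,I_5$ by (H3). The lattices given by Proposition 5 are therefore commensurable with $SU(I_5;\mathcal O_d)$. ∎

**Proof of Theorem C.** For (1), use the right-angled dodecahedron in $\mathbb H^3$ and the right-angled 120-cell in $\mathbb H^4$. Their reflection groups have finite index in the simplex groups [5,3,4] and [5,3,3,4]. These are arithmetic over $F=\mathbb Q(\sqrt5)$: each preserves an $\mathcal O_F$-lattice in a quadratic space over F whose conjugate is positive definite [V1]. Take any admissible E, for example $\mathbb Q(5^{1/4})$.

For (2), use the finite-volume right-angled polytopes in $\mathbb H^n$, 3 ≤ n ≤ 8, of Potyagailo and Vinberg [PV]. Their reflection groups lie in O(n,1;ℤ). Take $E=\mathbb Q(\sqrt d)$.

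In both cases give every face its own colour. Then $\Pi_c=[R,R]$ is torsion-free and has finite index in R. Conditions (a) and (b) hold as before.

The Coxeter diagram is connected, because R acts irreducibly. It is not a complete graph, because some faces meet. So it has two vertices at distance exactly 2, which gives (c). Proposition 5 now applies, and in case (1) the lattices are uniform because F ≠ ℚ. ∎
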